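# A short proof of the Graczyk–Świątek theorem on critical circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk and Świątek proved that in a family $f+t$ of critical circle maps the rotation number is Hölder continuous in $t$, and that the parameters with irrational rotation number form a set of Hausdorff dimension at least $1/3$ and less than $1$. We give a short proof from textbook facts. Its only distortion estimate concerns a single periodic orbit of a single map. The proof also allows several critical points, makes the lower bound strict, and gives the upper bound for box dimension.

## 1. Introduction

Let $f:\mathbb R\to\mathbb R$ be an increasing $C^3$ homeomorphism with $f(x+1)=f(x)+1$. Assume that $f$ has at least one critical point, and that every critical point $\xi$ is *non-flat*: for some $l\ge1$, the map $f$ is $C^l$ near $\xi$ and $f^{(l)}(\xi)\ne0$. Put
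$$
f_t=f+t,\qquad \rho(t)=\lim_{n\to\infty}\frac{f_t^n(x)}n,\qquad \Omega=\{t\in[0,1]:\rho(t)\notin\mathbb Q\}.
$$

**Theorem.**

**(A)** *The function $\rho$ is Hölder continuous on $[0,1]$.*

**(B)** *The Hausdorff and upper box dimensions of $\Omega$ satisfy*
$$\tfrac13<\dim_H\Omega\le\overline{\dim}_B\,\Omega<1 .$$

### Previous results

Jensen, Bak and Bohr [JBB] found numerically that $\Omega$ has dimension about $0.87$ when the critical point is cubic. Świątek [S] proved that $\Omega$ has measure zero. For maps with one critical point modulo $1$, Graczyk and Świątek [GS, Theorems A and B] proved (A) and $1/3\le\dim_H\Omega<1$. For diffeomorphisms, Hölder continuity is due to Graczyk [G]; see Lang [L] for a recent account. I know of no later simplification of the proof in [GS].

That proof takes as input the Herman–Świątek a priori bounds, a distortion lemma, and estimates from [G] and [S]. It compares parameter derivatives throughout a Farey interval and shows that high iterates have negative Schwarzian derivative. A two-sided saddle-node analysis then gives a uniform cubic law for the "harmonic scalings", which is propagated through the Farey tree.

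### What is new

The contribution of this paper is a simpler proof; the three small improvements in the statement are by-products. For rational $r$, call the interval $P(r)=\rho^{-1}(r)$ a *plateau*. Fractions are always in lowest terms, with positive denominator. We reduce the theorem to two one-sided inequalities.

**Proposition.** *There are constants $K>0$ and $0<b<1$, depending only on $f$, such that the following hold for every $p/q$.*

**(I)** *If $q^2|\rho(t)-p/q|<1$, then*
$$\operatorname{dist}\big(t,P(p/q)\big)\le K\,q^2\,|\rho(t)-p/q|\;|P(p/q)| .$$

**(II)** *If $p/q$ has continued fraction expansion $[a_0;a_1,\dots,a_k]$, then*
$$|P(p/q)|\ge b^{k+1}q^{-3}.$$

Inequality (I) and Dirichlet's approximation theorem give the upper bound in (B). Inequality (II) gives (A) and the lower bound. We prove both inequalities by regarding orbits of $f_t$ as pseudo-orbits of the one map at the endpoint of a plateau.

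As a result, we need no a priori bounds for irrational rotation numbers, no parameter derivatives, no negativity of the Schwarzian of iterates, no non-degeneracy of saddle-nodes, and no Farey tree. The measure zero theorem of [S] is a consequence rather than an input. We do not reprove the two-sided cubic law, and we do not address the remark on uniformity in $f$ that [GS] states without formal proof.

### Facts used

Besides calculus and the basic properties of continued fractions, we use only the following. See [MS] for the first two and [HW] for the third.

1. **Rotation numbers.** The function $\rho$ is continuous and nondecreasing, and $\rho(t+1)=\rho(t)+1$. We have $\rho(t)=p/q$ if and only if $f_t^q(x)=x+p$ for some $x$. The points $f_t^j(x)+m$, with $j,m\in\mathbb Z$, then form an increasing sequence $(x_i)_{i\in\mathbb Z}$ satisfying
$$x_{i+q}=x_i+1,\qquad f_t(x_i)=x_{i+p}.$$
We call this sequence a *cycle* and the intervals $[x_i,x_{i+1}]$ its *gaps*.

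2. **Schwarzian derivative.** The quantity $Sg=g'''/g'-\frac32(g''/g')^2$ satisfies $S(g_1\circ g_2)=(Sg_1\circ g_2)(g_2')^2+Sg_2$. For intervals $J\subset W$ such that $W\setminus J$ has two components $L$ and $R$, put
$$B(W,J)=\frac{|W||J|}{|L||R|},\qquad\text{so that}\qquad 1+B(W,J)=\frac{|L\cup J|\,|J\cup R|}{|L||R|}.$$
If $g'>0$ and $Sg<0$ on $W$, then $B(gW,gJ)\ge B(W,J)$.

3. **Dirichlet's theorem.** For all real $\theta$ and real $N\ge1$, there is $p/q$ with $q\le N$ and $|\theta-p/q|<1/(qN)$.

The letters $c,C$ denote positive constants that depend only on $f$ and may change from line to line. We write $u\asymp v$ for $cv\le u\le Cv$.

## 2. The Proposition implies the Theorem

### Hölder continuity

In (II) we have $q\ge2^{(k-1)/2}$. Hence $|P(p/q)|\ge b^2q^{-\beta}$, where $\beta=3+2\log_2(1/b)$.

Let $0\le t<t'\le1$ and suppose that $\Delta=\rho(t')-\rho(t)>0$. Since $\Delta\le1$, the open interval $(\rho(t),\rho(t'))$ contains a rational with denominator at most $2/\Delta$. Its plateau lies between $t$ and $t'$, so $t'-t\ge b^2(\Delta/2)^\beta$. This proves (A).

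### The upper bound

Regard $t$ as a point of $\mathbb R/\mathbb Z$. Let $Q(t)$ be the denominator of $\rho(t)$, with $Q(t)=\infty$ when $\rho(t)$ is irrational. Put
$$m(N)=|\{Q>N\}|,\qquad M(N)=\int_0^Nm(u)\,du=\int_{\mathbb R/\mathbb Z}\min(Q,N)\,dt .$$

Let $N\ge1$ and $Q(t)>N$. Dirichlet's theorem gives $p/q$ with $q\le N$ and $q^2|\rho(t)-p/q|<q/N$. The point $t$ is not in $P(p/q)$. By (I), it lies in one of the two intervals of length $K(q/N)|P(p/q)|$ adjacent to that plateau. Summing over fractions modulo $1$ gives
$$
N\,m(N)\le2K\sum_{\substack{p/q\in[0,1)\\ q\le N}}q\,|P(p/q)|=2K\big(M(N)-N\,m(N)\big).
$$
With $\gamma=1/(2K+1)$, this says that $N\,m(N)\le(1-\gamma)M(N)$. Since $M'=m$ almost everywhere and $M(1)=1$, integrating $(\log M)'$ gives $M(N)\le N^{1-\gamma}$. Therefore
$$m(N)\le M(N)/N\le N^{-\gamma}.$$
(This self-improvement is of the kind familiar from Gehring's lemma.)

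The set $\{Q>N\}$ contains $\Omega$ and consists of at most $N^2$ arcs. It can therefore be covered by at most $N^2+m(N)/\varepsilon\le2N^2$ arcs of length $\varepsilon=N^{-2-\gamma}$. Hence
$$\overline{\dim}_B\,\Omega\le\frac2{2+\gamma}<1 .$$

### The lower bound

Fix an integer $N$ so large that $H=\sum_{a=1}^N1/a$ satisfies $H^3>8/b$. Then $1/(aH)<(b/(8a^3))^{1/3}$ for every $a$, so there is $\alpha>1/3$ with
$$\frac1{aH}\le\Big(\frac b{8a^3}\Big)^{\alpha}\qquad(1\le a\le N).$$
Let $X$ be the set of irrationals $[0;a_1,a_2,\dots]$ with all $a_i\le N$. Let $\nu$ be the probability measure on $X$ under which the digits are independent and take the value $a$ with probability $1/(aH)$. It has no atoms.

Let $J$ be a parameter interval with $\nu(\rho(J))>0$. Let $a_1,\dots,a_k$, with $k\ge0$, be the longest initial string of digits common to all points of $\rho(J)\cap X$. Two of these points have next digits $a<a'$, and the rational $r=[0;a_1,\dots,a_k,a']$ lies strictly between them. Hence $P(r)\subset J$. The denominator of $r$ is at most $2N\prod_{i\le k}(2a_i)$, so (II) gives
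$$|J|\ge\frac{b^2}{8N^3}\prod_{i\le k}\frac b{8a_i^3}.$$
Consequently
$$\nu(\rho(J))\le\prod_{i\le k}\frac1{a_iH}\le C|J|^\alpha .$$

If intervals $J_n$ cover $\rho^{-1}(X)$, then their images cover $X$, so $1\le C\sum_n|J_n|^\alpha$. Since $\rho^{-1}(X)\subset\Omega+\mathbb Z$, we get $\dim_H\Omega\ge\alpha>1/3$. This proves (B). $\square$

## 3. The geometry of one cycle

The methods of this section are standard. Step 1 below is the shortest-interval argument of Świątek and Herman ([S]; see also [FM, §3]), and Step 2 is the Koebe principle [MS, Chapter IV]. We include full proofs.

### One iterate

Let $\xi$ be a critical point and let $l\ge1$ be least with $f^{(l)}(\xi)\neq0$. Since $f'\ge0$, we have $l\ge3$. Taylor's formula for $f'$, $f''$ and $f'''$ gives, as $x\to0$,
$$f'(\xi+x)\asymp|x|^{l-1},\qquad|f''(\xi+x)|\le C|x|^{l-2},\qquad x^2Sf(\xi+x)\to-\tfrac12(l^2-1).$$
In particular there are finitely many critical points modulo $1$, and $Sf\le C$ wherever it is defined.

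Fix $\delta>0$ such that, at each $\xi$, the first two estimates and $Sf(\xi+x)<0$ hold for $0<|x|\le\delta$. Call a closed interval *regular* if it contains none of the points $\xi$, $\xi\pm\delta$. We claim that
$$|J|\max_Jf'+|J|^2\max_J|f''|\le C|fJ|\qquad\text{if }|J|\le3,\tag{1}$$
$$1+B(fW,fJ)\ge c\,\big(1+B(W,J)\big)\qquad\text{if }|W|\le3,\tag{2}$$
$$B(fW,fJ)\ge e^{-C|W|}B(W,J)\qquad\text{if }W\text{ is regular}.\tag{3}$$

Inequality (1) is clear if $|J|\ge\delta/2$, or if $J$ is at distance at least $\delta/2$ from the critical points. Otherwise $u=\max_{x\in J}|x-\xi|\le\delta$ for some $\xi$. Since $|J|\le2u$, the left side of (1) is at most $C|J|u^{l-1}$. Also $|x-\xi|\ge u/2$ on at least a quarter of $J$, so $|fJ|\ge c|J|u^{l-1}$.

By (1), the mean slope of $f$ on $L$ is at most $C$ times its mean slope on $L\cup J$. The same holds for $R$ and $J\cup R$, and (2) follows.

On a regular interval, either $Sf<0$ throughout or $|(\log f')'|\le C$ throughout. Inequality (3) follows from Fact 2 in the first case and from the mean value theorem in the second.

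All three estimates hold for every $f_s=f+s$, with the same constants.

### One period

Let $(x_i)$ be a cycle of $f_s$, where $\rho(s)=p/q$. Put $I_i=[x_i,x_{i+1}]$ and $d_i=|I_i|$. Rescale $f_s^j:I_i\to I_{i+jp}$ by setting
$$\phi_{i,j}(y)=\frac{f_s^j(x_i+d_iy)-x_{i+jp}}{d_{i+jp}}.$$
This is an increasing map of $\mathbb R$ that fixes $0$ and $1$.

**Lemma 1.** *For all $i$ we have $d_i\asymp d_{i+1}$. For all $i$ and $0\le j\le q$, we have $\phi_{i,j}'\le C$ and $|\phi_{i,j}''|\le C$ on $[0,1]$.*

*Proof.* Let $T_i=[x_{i-1},x_{i+2}]$ and $U_i=[x_{i-2},x_{i+3}]$. Call the index $i$ *regular* if $U_i$ is regular. Each point lies in at most six of the $U_i$, so at most $C$ residues modulo $q$ are irregular. The indices $i,i+p,\dots,i+(q-1)p$ run through all residues exactly once. Along them, the lengths of the intervals $I$, $T$ and $U$ sum to $1$, $3$ and $5$ respectively.

*Step 1: adjacent gaps.* Put
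$$\chi_i=1+B(T_i,I_i)=\Big(1+\frac{d_i}{d_{i-1}}\Big)\Big(1+\frac{d_i}{d_{i+1}}\Big).$$
Using (3) at regular indices and (2) at the others, we get $\chi_{i+jp}\ge c\chi_i$ for $0\le j<q$. Choose $j$ so that $I_{i+jp}$ is a shortest gap. Then $\chi_{i+jp}\le4$, so $\chi_i\le C$. Thus $d_i\le Cd_{i\pm1}$ for every $i$.

*Step 2: a run of regular indices.* Suppose that $j\le q$ and that $i,i+p,\dots,i+(j-1)p$ are all regular. Write $\phi=\phi_{i,j}$, and let $U\supset T\supset[0,1]$ be the images of $U_i$ and $T_i$ under $x\mapsto(x-x_i)/d_i$. By Step 1, the five rescaled gaps in $U$ and their images under $\phi$ all have length $\asymp1$. By (3),
$$B(\phi W,\phi J)\ge c\,B(W,J)\qquad(J\subset W\subset U).\tag{4}$$

Let $y\in T$. In (4), take $W=U$ and shrink $J$ to $y$. The intervals $W,L,R$ and their images have length $\asymp1$, so $\phi'(y)\ge c$.

Next let $z$ be the endpoint of $T$ farther from $y$. Take $W$ with endpoints $y$ and $z$, and shrink $L$ and $R$ to these endpoints. Now (4) gives
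$$\phi'(y)\phi'(z)\le C|\phi W|^2/|W|^2\le C.$$
Hence $\phi'\asymp1$ on $T$. The same holds for each $\phi_{i,n}$ with $n\le j$.

Since $Sf\le C$, the chain rule for the Schwarzian gives
$$S\phi\le C\sum_{n<j}\big(d_{i+np}\,\phi_{i,n}'\big)^2\le C\qquad\text{on }T.$$
So $v=(\phi')^{-1/2}$ satisfies $v\asymp1$ and $v''=-\frac12v\,S\phi\ge-C$ on $T$. By Step 1, $T\supset[-\kappa,1+\kappa]$ for a constant $\kappa>0$. For $y\in[0,1]$, Taylor's formula gives
$$\pm\kappa v'(y)\le v(y\pm\kappa)-v(y)+C\kappa^2\le C .$$
Therefore $|\phi''|=2|v'|/v^3\le C$ on $[0,1]$.

*Step 3: the general case.* By (1), every single step $\phi_{i,1}$ has bounded first and second derivatives on $[0,1]$. Any $\phi_{i,j}$ with $j\le q$ is a composition of at most $C$ maps, each either a single step or a run as in Step 2. The chain rule finishes the proof. $\square$

## 4. Leaving a plateau

Fix $p/q$, and let $s$ be the right endpoint of $P(p/q)$. For $t>s$ we have $f_t^q(x)>x+p$ for all $x$. Hence $f_s^q(x)\ge x+p$ for all $x$.

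Choose a cycle $(x_i)$ of $f_s$ and keep the notation of Lemma 1. Let $h:\mathbb R\to\mathbb R$ be affine on each gap, with $h(x_i)=i$. Define
$$G_t=h\circ(f_t^q-p)\circ h^{-1},\qquad\sigma=\sum_{i=1}^q\frac1{d_i},\qquad\lambda=\sigma|t-s|.$$
Since $h(x+1)=h(x)+q$, the translation number of $G_t$ is
$$\eta(t):=\lim_{n\to\infty}\frac{G_t^n(y)}n=q^2\Big(\rho(t)-\frac pq\Big).$$
Also $G_s\ge\mathrm{id}$, and $G_s(i+y)=i+\phi_{i,q}(y)$ for $y\in[0,1]$.

The next lemma says that, in this coordinate, changing the parameter from $s$ to $t$ is a perturbation of size $\lambda$.

**Lemma 2.** *For all $y\in\mathbb R$,*
$$\min\big(1,|G_t(y)-G_s(y)|\big)\le C\lambda\qquad\text{for all }t,\tag{5}$$
$$G_t(y)\ge y+\min(1,c\lambda)\qquad\text{for }t>s.\tag{6}$$

*Proof.* Write $\|E\|=|h(E)|$ for an interval $E$. By Lemma 1, $\|f_s^jE\|\le C\|E\|$ for $0\le j\le q$.

Let $x=h^{-1}(y)$. For $1\le j\le q$, let $E_j$ be the interval with endpoints $f_s(f_t^{j-1}(x))$ and $f_t^j(x)$. It has length $|t-s|$. The points $z_j=f_s^{-j}(f_t^j(x))$ form a monotone sequence, and $f_s^{-j}E_j$ has endpoints $z_{j-1}$ and $z_j$. So the intervals $f_s^{-j}E_j$ tile the interval $A$ between $z_0=x$ and $z_q$, and the intervals $f_s^{q-j}E_j$ tile $f_s^qA$. It follows that
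$$c\,\|f_s^qA\|\le\sum_{j=1}^q\|E_j\|\le C\|A\|.\tag{7}$$

Suppose that $\|A\|\le1$ or $\|f_s^qA\|\le1$. Since $f_s$ maps gaps onto gaps, $A\subset I_{i-1}\cup I_i$ for some $i$. Then $E_j\subset I_{i+jp-1}\cup I_{i+jp}$. Adjacent gaps are comparable, so
$$\sum_{j=1}^q\|E_j\|\asymp\sum_{j=1}^q\frac{|t-s|}{d_{i+jp}}=\lambda.\tag{8}$$

We have $\|f_s^qA\|=|G_t(y)-G_s(y)|$. If this is at most $1$, then (7) and (8) give (5). If it exceeds $1$, apply the same argument at a parameter between $s$ and $t$ where it equals $1$. This gives $1\le C\lambda$, so (5) holds again.

Finally, (7) and (8) show that $\|A\|\ge\min(1,c\lambda)$. For $t>s$ we have $G_t(y)=G_s(y+\|A\|)\ge y+\|A\|$, which gives (6). $\square$

Part (a) of the next lemma is the only place where we use the existence of a critical point. Part (b) is the easy half of the classical square-root law at a saddle-node; compare [G] and [GS].

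**Lemma 3.**

(a) *We have $|P(p/q)|\ge c/\sigma$.*

(b) *If $t>s$ and $\eta(t)\le1$, then $G_t(y)\ge y+c\,\eta(t)^2$ for all $y$.*

*Proof.* (a) Some gap $I_i$ contains a critical point of $f$, so the derivative of $\phi=\phi_{i,q}$ vanishes somewhere in $[0,1]$. Since $|\phi''|\le C$, we have $\phi'\le1/2$ on an interval $[y,y+\kappa]\subset[0,1]$, where $\kappa>0$ is a constant. As $\phi\ge\mathrm{id}$,
$$\phi(y)\ge\phi(y+\kappa)-\kappa/2\ge y+\kappa/2 .$$
Take $t=s-c/\sigma$ with $c$ small. By (5), $G_t(i+y)\ge i+y$, and so $\rho(t)\ge p/q$. Therefore $[t,s]\subset P(p/q)$.

(b) The function $f_s^q(x)-x$ attains its minimum at each $x_i$, so $\phi_{i,q}'(0)=1$. By Lemma 1, $G_s(y)\le y+C(y-i)^2$ on $[i,i+1]$. Together with (5), this gives a constant $C_1\ge1$ such that, whenever $C_1\sqrt\lambda\le1$,
$$G_t(y)\le y+C_1\lambda\qquad\big(i\in\mathbb Z,\ \ i\le y\le i+\sqrt\lambda\,\big).$$
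In that case put $n=\lfloor1/(C_1\sqrt\lambda)\rfloor\ge1$. Then $G_t^n(i)\le i+\sqrt\lambda\le i+1$ for every integer $i$, and hence
$$\eta(t)\le1/n\le2C_1\sqrt\lambda .$$
If $C_1\sqrt\lambda>1$, then $\eta(t)\le2C_1\sqrt\lambda$ holds because $\eta(t)\le1$. So $\lambda\ge c\,\eta(t)^2$ in both cases, and (6) gives the claim. $\square$

### Proof of the Proposition

The map $\tilde f(x)=-f(-x)$ satisfies the same hypotheses as $f$. Reflection conjugates $\tilde f_t$ to $f_{-t}$, so $\tilde\rho(t)=-\rho(-t)$. Thus every estimate to the right of a plateau has a counterpart to the left.

**(I)** There is nothing to prove if $t\in P(p/q)$, so by symmetry we may assume $t>s$. Iterating (6) gives $\eta(t)\ge\min(1,c\lambda)$. Since $\eta(t)<1$, this means that $\lambda\le C\eta(t)$. By Lemma 3(a),
$$t-s=\lambda/\sigma\le C\,\eta(t)\,|P(p/q)|.$$

**(II)** For rational $r$, let $D(r)$ be the infimum of the gap lengths over all cycles of all maps $f_t$ with $t\in P(r)$. If $r$ is an integer, then $D(r)=1$. We claim that
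$$D(p'/q')\ge c\,(q/q')^2\,D(p/q)\qquad\text{if }|p'q-pq'|=1\text{ and }q\le q'.\tag{9}$$

By symmetry, assume that $p'q-pq'=1$. Let $t\in P(p'/q')$, and let $(x_i')$ be a cycle of $f_t$. Then $t>s$ and $\eta(t)=q/q'\le1$. Moreover,
$$f_t^q(x_i')-p=x'_{i+p'q-pq'}=x'_{i+1}.$$
So Lemma 3(b) gives $h(x_{i+1}')-h(x_i')\ge c\,(q/q')^2$. All slopes of $h^{-1}$ are at least $D(p/q)$, and (9) follows.

Now let $p/q=[a_0;a_1,\dots,a_k]$, and apply (9) to its successive convergents, starting from the integer $a_0$. The product telescopes to $D(p/q)\ge c^kq^{-2}$. Since $\sigma\le q/D(p/q)$, Lemma 3(a) gives
$$|P(p/q)|\ge c\,D(p/q)/q\ge b^{k+1}q^{-3}$$
for a constant $b\in(0,1)$. This proves the Proposition, and with it the Theorem. $\square$

## References

[FM] E. de Faria and W. de Melo, *Rigidity of critical circle mappings I*, J. Eur. Math. Soc. 1 (1999), 339–392.

[G] J. Graczyk, *Harmonic scalings for smooth families of diffeomorphisms of the circle*, Nonlinearity 4 (1991), 935–954.

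[GS] J. Graczyk and G. Świątek, *Critical circle maps near bifurcation*, Comm. Math. Phys. 176 (1996), 227–260; arXiv:math/9201283. Our description follows the arXiv version.

[HW] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.

[JBB] M. H. Jensen, P. Bak and T. Bohr, *Complete devil's staircase, fractal dimension, and universality of mode-locking structure in the circle map*, Phys. Rev. Lett. 50 (1983), 1637–1639.

[L] X. Lang, *The rotation number for a generic $C^1$ family of circle diffeomorphisms is not Hölder*, arXiv:2607.03655 (2026).

[MS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[S] G. Świątek, *Rational rotation numbers for maps of the circle*, Comm. Math. Phys. 119 (1988), 109–128.
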